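\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ZW}{Z_W}
\newcommand{\ZCG}{Z_W^{\mathrm{CG}}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
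\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A direct evaluation of the correction factor for the quadratic\\
Weyl group multiple Dirichlet series of type $D_4^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Diaconu, Pa\c sol and Popa proved that the axiomatic quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$ over a rational function field is the Chinta-Gunnells average multiplied by an explicit product over imaginary roots. Their argument rests on an extra functional equation, obtained by computer. We give a short proof that needs neither this equation nor a computer. The problem reduces to identifying one power series whose coefficients are polynomials in $u=\sqrt q$. Estimating the average term by term at a special point shows that these polynomials stay bounded along a sequence $u\to\infty$. They are therefore constant, and Macdonald's identity gives their values. We also recover the location of the poles and the formula for the residue.
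\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a new proof of the main theorem of Diaconu, Pa\c sol and Popa \cite{DPP}, which compares two constructions of the quadratic Weyl group multiple Dirichlet series (WMDS) of type $D_4^{(1)}$. This is the series attached to the fourth moment of quadratic Dirichlet $L$-functions over $\F_q(T)$. As in \cite{DPP}, we take $q\equiv1\pmod 4$.

We begin with some background. A WMDS is assembled from local generating series, its $p$-parts, by a twisted multiplicativity. For a finite root system, Chinta and Gunnells \cite{CG} obtained the quadratic $p$-parts by averaging over the Weyl group. The average still makes sense for an affine root system \cite{BD,LZ,Wh1}. However, the functional equations then determine a series only up to a power series in $z=\xx^\delta$, where $\delta$ is the minimal positive imaginary root. The axioms of Diaconu and Pa\c sol \cite{DV}, studied in affine type by Whitehead \cite{Wh1,Wh2}, select one series. Chief among them is a local-to-global principle, which asks that the series and its $p$-parts be the same function after a change of variables.

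Let $Z(\xx;q)$ be the axiomatic series and $\ZCG(\xx;u)$ the Chinta-Gunnells average. Their definitions are recalled in Sections \ref{s:axioms} and \ref{s:CG}. Here $\xx=(x_1,\dots,x_5)$ and $z=x_1x_2x_3x_4x_5^2$. The result to be proved is \cite[Theorem 1.1]{DPP}:

\begin{thm}\label{T:main} --- We have
\[
Z(q^{-1/2}\xx;q)=\prod_{n\ge1}\bigl(1-qz^{2n-1}\bigr)^{-2}\cdot\ZCG(\xx;\sqrt q).
\]
Hence the left-hand side extends meromorphically to $\Omega=\{\xx\in\C^5:|z|<1\}$, and there it satisfies the functional equations \eqref{e:fe}, one for each generator of the Weyl group.
\end{thm}

\begin{rem}
The form of this result given in \cite[Theorem 8.1]{DPP} also identifies both sides with the WMDS whose $p$-parts come from the right-hand side. This is Theorem \ref{T:comparison} below.
\end{rem}

With a little more work, the method also gives \cite[Theorem 1.2]{DPP}. We write $(a;b)=\prod_{k\ge0}(1-ab^k)$.

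\begin{thm}\label{T:poles} --- The poles of $Z(q^{-1/2}\xx;q)$ in $\Omega$ are simple, and lie on the hypersurfaces $q\xx^{2\beta}=1$ with $\beta$ a positive real root. The residue at $x_5=q^{-1/2}$, where $z=x_1x_2x_3x_4/q$, equals
\[
\frac{-q^{-1/2}}{(z^2;z^2)\,(qz^2;z^2)\prod_{i=1}^4(x_i^2;z^2)\,(qz^2x_i^{-2};z^2)\prod_{1\le i<j\le4}(x_ix_j;z)} .
\]
\end{thm}

The proof in \cite{DPP} depends on a functional equation under $u\mapsto uz$. It involves a $3\times3$ matrix, found by solving with MAGMA a linear system in about $100{,}000$ unknowns. The zeros of the average, its residue and the dominance axiom are all derived from that matrix. Popa and Walsh \cite{PW} recently proved functional equations of the same kind in type $A_1^{(1)}$, but we know of no other proof of Theorem \ref{T:main}.

Our argument has three steps, and uses only scalar functions.
\begin{enumerate}
\item The functional equations amount to a recursion for the coefficients. An induction shows that the coefficient of $\xx^\lambda$ vanishes at $u=0$ to order at least the Euclidean length of $\lambda$ (Lemma \ref{L:rec}).
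\item The residue of the global series is an Euler product. Together with step 1 and Macdonald's identity, this determines the residue of $\ZCG$ up to a factor $H\in\Q[u][[z]]$, normalized so that $H=1$ at $u=1$ (Proposition \ref{P:offdiag}).
\item We evaluate the sum over the Weyl group at $x_1=x_2=x_3=x_4=u$. There the triangle inequality shows that $H$ is bounded along a sequence $u\to\infty$. So the coefficients of $H$ are constant, and $H=1$ (Theorem \ref{T:key}).
\end{enumerate}
The local-to-global principle for the corrected average can then be read off from its residue.

Much of the framework comes from earlier work. The convergence of the average, the recursion, and the uniqueness of its solutions up to a series in $z$ are in \cite{BD,Wh1,Wh2}. So is the residue up to its diagonal factor, although we derive it differently; for finite root systems, see \cite{DIPP}. Expressing the local-to-global principle as a symmetry of an Euler product for the residue, and propagating dominance by the recursion, are ideas of Whitehead. From \cite{DPP} we take the use of $u=\pm1$ to fix a constant, and the final comparison of residues. Specializing a Weyl group sum so that terms drop out is a device of Macdonald \cite{Mac2}. What is new is the estimate in step 3, together with the use of step 1 to make the whole residue a power series in $u$.

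We prove everything we need, except for basic facts on affine root systems \cite{Kac} and the following: Macdonald's identity, the fact that the Chinta-Gunnells formula defines a group action, quadratic reciprocity, and the functional equation of quadratic $L$-functions.

\textbf{Concluding remark.} Our method does not produce the extra functional equation. It therefore does not recover the positivity statements that \cite{DPP} deduces from the explicit matrix.

\section{Notation}

We write $\N=\{0,1,2,\dots\}$. The letters $p,p'$ denote monic irreducibles in $\F_q[T]$, with norm $|p|=q^{\deg p}$ and valuation $\nu_p$. A symbol such as $(ay^{\pm1};b)$ stands for the product over all choices of signs. A polynomial $P$, possibly zero, is \emph{palindromic of degree $e$} if $P(\xi)=\xi^eP(1/\xi)$.

\section{Preliminaries}

\subsection{The root system}

In the diagram of $D_4^{(1)}$, node $5$ is joined to each of the nodes $1,\dots,4$. We write $i\sim j$ for adjacent nodes. For $\lambda=\sum\lambda_i\alpha_i$ in the root lattice $\Z^5$, put
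\[
|\lambda|=\sum_i\lambda_i,\qquad v_i(\lambda)=\sum_{j\sim i}\lambda_j,\qquad \la\lambda,\alpha_i\ra=2\lambda_i-v_i(\lambda).
\]
The form $\la\cdot,\cdot\ra$ is positive semidefinite, and its radical is spanned by $\delta=\alpha_1+\dots+\alpha_4+2\alpha_5$. The Weyl group $W$ is generated by the reflections $\sigma_i\lambda=\lambda-\la\lambda,\alpha_i\ra\alpha_i$. It fixes $\delta$ and is transitive on real roots. The set $\Phi^+$ of positive real roots consists of
\begin{equation}\label{e:roots}
\alpha_i+n\delta,\qquad (n+1)\delta-\alpha_i,\qquad \beta_{I,n}=\alpha_5+\sum_{i\in I}\alpha_i+n\delta,
\end{equation}
where $1\le i\le4$, $I\subset\{1,2,3,4\}$ and $n\in\N$. We call $n$ the \emph{depth}. There are $24$ roots of each depth, so the depths of $\ell$ distinct roots add up to at least $\ell^2/48-\ell$. The set $\Phi(w)=\{\beta\in\Phi^+:w\beta<0\}$ has $\ell(w)$ elements, and at most $5^\ell$ elements of $W$ have length $\ell$.

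The group $W$ acts on the variables by $(w\xx)^\lambda=\xx^{w^{-1}\lambda}$. The sign changes $\varepsilon_i$, defined by $(\varepsilon_i\xx)^\lambda=(-1)^{v_i(\lambda)}\xx^\lambda$, generate a group $E$ normalized by $W$. Both groups fix $z=\xx^\delta$. Macdonald's identity \cite{Mac} reads
\begin{equation}\label{e:mac}
\sum_{w\in W}(-1)^{\ell(w)}\prod_{\beta\in\Phi(w)}\xx^\beta=(z;z)^4\prod_{\beta\in\Phi^+}(1-\xx^\beta).
\end{equation}

\subsection{The Chinta-Gunnells action}\label{s:CG}

Let $f_i^+$ and $f_i^-$ be the even and odd parts of $f$ under $\varepsilon_i$. The formula
\begin{equation}\label{e:action}
f|\sigma_i(\xx)=\frac{x_i(u-x_i)}{1-ux_i}\,f_i^+(\sigma_i\xx)-x_i\,f_i^-(\sigma_i\xx)
\end{equation}
defines a right action of $W$ on rational functions \cite[Lemma 3.2]{CG}. Its right-hand side equals $J_+(x_i)f(\sigma_i\xx)+J_-(x_i)f(\varepsilon_i\sigma_i\xx)$, where
\[
J_\pm(\xi)=\frac\xi2\left(\frac{u-\xi}{1-u\xi}\mp1\right).
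\]
By induction along a reduced word, $f|w(\xx)$ is a sum of $2^{\ell(w)}$ terms of the form
\begin{equation}\label{e:terms}
f(\varepsilon w\xx)\prod_{\beta\in\Phi(w)}J_\pm(\pm\xx^\beta),\qquad\varepsilon\in E,
\end{equation}
with various choices of signs. The Chinta-Gunnells average is $\ZCG=\ZW/\Delta$, where
\[
\ZW=\sum_{w\in W}1|w,\qquad \Delta=(z^2;z^2)^4\prod_{\beta\in\Phi^+}(1-\xx^{2\beta}).
\]

\begin{lem}\label{L:conv} --- Let $u\in\C$ and $X\subset W$. Let $D_X$ be the product of the factors $1-u^2\xx^{2\beta}$ over $\beta\in\bigcup_{w\in X}\Phi(w)$. Then $\sum_{w\in X}D_X\cdot(1|w)$ converges normally on $\Omega$ to a holomorphic function.
\end{lem}

\begin{proof}
On a compact set where $|z|\le\rho<1$, we have $|(1-u^2\xx^{2\beta})J_\pm(\pm\xx^\beta)|\le C\rho^n$ for $\beta$ of depth $n$, and the subproducts of $D_W$ are uniformly bounded. By \eqref{e:terms}, the elements of length $\ell$ contribute $O\bigl((10C)^\ell\rho^{\ell^2/48-\ell}\bigr)$.
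\end{proof}

Thus $\ZW$ is meromorphic on $\Omega$, and $\ZW|\sigma_i=\ZW$. Since $\Delta(\xx)=-x_i^2\Delta(\sigma_i\xx)$, the function $f=\ZCG$ satisfies
\begin{equation}\label{e:fe}
f=-x_i^{-2}\cdot(f|\sigma_i)\qquad(1\le i\le5),
\end{equation}
and so does its product with any function of $z$.

The series $J_\pm(\xi)$ has no constant term, and its coefficient of $\xi^k$ has degree at most $k$ in $u$. Also, \eqref{e:action} commutes with $(\xx,u)\mapsto(-\xx,-u)$. Hence $\ZCG=\sum_{\lambda\in\N^5}a_\lambda(u)\xx^\lambda$, with
\begin{equation}\label{e:coeff}
a_0=1,\qquad a_\lambda\in\Q[u],\qquad\deg a_\lambda\le|\lambda|,\qquad a_\lambda(-u)=(-1)^{|\lambda|}a_\lambda(u).
\end{equation}
For $u=-1$ we have $1|w=\prod_{\beta\in\Phi(w)}(-\xx^\beta)$, and for $u=0$ we have $1|w=\prod_{\beta\in\Phi(w)}(-\xx^{2\beta})$. So \eqref{e:mac} and \eqref{e:coeff} give
\begin{equation}\label{e:special}
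\ZCG(\xx;0)=1,\qquad \ZCG(\xx;1)=\frac{(z;z)^4}{(z^2;z^2)^4}\prod_{\beta\in\Phi^+}\frac1{1+(-1)^{|\beta|}\xx^\beta}.
\end{equation}

\subsection{Admissible series}

Let $Y=\sum_{\lambda\in\N^5}a_\lambda\xx^\lambda$ be a formal series, either over $\Q[u]$, or over $\C$ with $u$ a fixed number. We set $a_\lambda=0$ for $\lambda\notin\N^5$. For a node $i$ and $\mu\in\N^5$ with $\mu_i=0$, put
\[
P_\mu(\xi)=P_\mu(\xi;u)=\sum_{k\ge0}a_{\mu+k\alpha_i}\xi^k\times
\begin{cases}1-u\xi&\text{if $v_i(\mu)$ is even,}\\ 1&\text{if $v_i(\mu)$ is odd.}\end{cases}
\]
We call $Y$ \emph{admissible} if, for all $i$ and $\mu$, the series $P_\mu$ is a palindromic polynomial of degree $2\lfloor v_i(\mu)/2\rfloor$. Since $v_i(\delta)=2\delta_i$, multiplication by a power series in $z$ preserves admissibility.

\begin{lem}\label{L:adm} --- The series $\ZCG$ is admissible.
\end{lem}

\begin{proof}
Fix $i$, and expand in the other four variables. The series $g=\sum_{w\alpha_i>0}1|w$ has coefficients polynomial in $x_i$, by \eqref{e:terms}. So does $\Delta/(1-x_i^2)$, which has constant term $1$ and is invariant under $\sigma_i$ and $\varepsilon_i$. Write $h=(1-x_i^2)g/\Delta=\sum_\mu h_\mu(x_i)\xx^\mu$. From $\ZW=g+g|\sigma_i$ we get $\ZCG=(h+h|\sigma_i)/(1-x_i^2)$, that is,
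\[
P_\mu(\xi)=\frac{k(\xi)-\xi^{e+2}k(1/\xi)}{1-\xi^2},\qquad e=2\lfloor v_i(\mu)/2\rfloor .
\]
Here $k=(1-u\xi)h_\mu$ if $v_i(\mu)$ is even, and $k=h_\mu$ otherwise. The numerator vanishes at $\xi=\pm1$. So the power series $P_\mu$ is a polynomial, and the formula shows that it is palindromic of degree $e$.
\end{proof}

Put $\|\lambda\|=\sqrt{\la\lambda,\lambda\ra/2}$. This is a $W$-invariant seminorm with $\|\alpha_i\|=1$.

\begin{lem}\label{L:rec} --- Let $Y=\sum a_\lambda\xx^\lambda$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v_1(\lambda)$ and $v_5(\lambda)$ are both odd, then $a_\lambda=0$.
\item If $a_0=1$, then every series admissible for the same $u$ is $G(z)Y$ for some power series $G$.
\item If $Y$ is defined over $\Q[u]$, then $\ord_{u=0}a_\lambda\ge\|\lambda\|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lambda\in\N^5$ is not a multiple of $\delta$, then $\la\lambda,\lambda\ra>0$, so $\la\lambda,\alpha_i\ra>0$ for some $i$. Admissibility gives
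\begin{equation}\label{e:rec}
a_\lambda=\begin{cases}a_{\sigma_i\lambda}+u\,a_{\lambda-\alpha_i}-u\,a_{\sigma_i\lambda-\alpha_i}&\text{if $v_i(\lambda)$ is even,}\\
a_{\sigma_i\lambda-\alpha_i}&\text{if $v_i(\lambda)$ is odd.}\end{cases}
\end{equation}
All indices on the right have smaller height, so we may argue by induction on $|\lambda|$.

In (a) only the second case occurs, and there $\sigma_i\lambda-\alpha_i\equiv\lambda\pmod2$.

For (b), note that an admissible series is determined by its coefficients $a_{n\delta}$, and choose $G$ to match these.

Part (c) is trivial for $\lambda=n\delta$. In the first case of \eqref{e:rec}, $\|\sigma_i\lambda\|=\|\lambda\|$, and the other two indices have norm at least $\|\lambda\|-1$. In the second case, $\|\sigma_i\lambda-\alpha_i\|=\|\lambda+\alpha_i\|>\|\lambda\|$.
\end{proof}

\section{WMDS attached to admissible series}

\subsection{The global series}

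For a tuple $\bm=(m_1,\dots,m_5)$ of monic polynomials, let $\deg\bm$ and $\nu_p(\bm)$ in $\N^5$ be the vectors of degrees and of valuations. Write $m_5=d_0d_1^2$ with $d_0$ monic and square-free, and let $\widehat m$ be the part of $m_1m_2m_3m_4$ prime to $d_0$. Put $\chi(\bm)=(d_0/\widehat m)$, the quadratic residue symbol.

Let $Y=\sum a_\lambda(u)\xx^\lambda$ be admissible over $\Q[u]$, with $a_0=1$. The WMDS with $p$-parts given by $Y$ is
\begin{equation}\label{e:global}
\sZ_Y(\xx)=\sum_{\bm}A(\bm)\,\xx^{\deg\bm},\qquad A(\bm)=\chi(\bm)\prod_pa_{\nu_p(\bm)}\bigl(|p|^{-1/2}\bigr).
\end{equation}

\begin{prop}\label{P:global} --- The series $\sZ_Y$ is admissible for $u=\sqrt q$.
\end{prop}

\begin{proof}
We may replace $\chi(\bm)$ by $\prod_{p\ne p'}(p/p')^{\nu_p(m_5)\nu_{p'}(m_1m_2m_3m_4)}$. Indeed, the two differ only if some prime divides both $m_5$ and $m_1m_2m_3m_4$ to an odd power, and then $A(\bm)=0$ by Lemma \ref{L:rec}(a).

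Fix $i$ and the $m_j$ with $j\ne i$, and let $\mu_p$ be their vector of valuations at $p$. Write $N=\prod_{j\sim i}m_j=N_0N_1^2$ with $N_0$ monic and square-free, so that $\nu_p(N)=v_i(\mu_p)$. Put $\psi(p)=\prod_{p'\ne p}(p'/p)^{\nu_{p'}(N)}=\pm1$, which equals $(N_0/p)$ when $p\nmid N_0$. By the reciprocity law $(p/p')=(p'/p)$, the sum over $m_i$ is an Euler product. With $u=\sqrt q$, it reads
\begin{equation}\label{e:slice}
\sum_{m_i}A(\bm)\,\xi^{\deg m_i}=\pm L(\xi)\prod_pP_{\mu_p}\bigl(\psi(p)\xi^{\deg p};|p|^{-1/2}\bigr),
\end{equation}
where $L(\xi)=\prod_{p\nmid N_0}\bigl(1-(N_0/p)(\xi/u)^{\deg p}\bigr)^{-1}$. If $N$ is a square, the sign is $+$ and $\psi=1$.

The product over $p$ in \eqref{e:slice} is finite, and it is palindromic of degree $\deg N-\deg N_0$. The standard facts on quadratic $L$-functions \cite{Ros} are these:
\begin{itemize}
\item if $N_0=1$, then $L(\xi)=(1-u\xi)^{-1}$;
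\item if $\deg N_0$ is odd, then $L$ is palindromic of degree $\deg N_0-1$;
\item otherwise, $L$ is $1-\xi/u$ times a palindromic polynomial of degree $\deg N_0-2$.
\end{itemize}
So \eqref{e:slice}, multiplied by $1-u\xi$ when $\deg N$ is even, is palindromic of degree $2\lfloor(\deg N)/2\rfloor$. Now sum over the $m_j$ of given degrees.
\end{proof}

\subsection{The axiomatic series}\label{s:axioms}

We recall the axioms of \cite{DV}, regrouping the list in \cite[Section 7]{DPP}. To each $\lambda\in\N^5$ one attaches a finite, Galois-invariant, rational combination $\sum c_\gamma[\gamma]$ of $q$-Weil integers. For $n\in\Z$, one sets $b(\lambda;q^n)=\sum c_\gamma\gamma^n$. The conditions are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item If $\lambda_5=0$ or $\lambda\in\N\alpha_5$, then $b(\lambda;q^n)=q^{n|\lambda|}$. If $\lambda_5=1$ and $\lambda\ne\alpha_5$, then $b(\lambda;q^n)=0$.
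\item If $|\lambda|>1$, each $\gamma$ that occurs has weight between $|\lambda|+2$ and $2|\lambda|$. The lower bound is called \emph{dominance}.
\item For every $n\ge1$, with $\bm$ and $p$ taken over $\F_{q^n}[T]$,
\[
\sum_\lambda b(\lambda;q^n)\,\xx^\lambda=\sum_\bm\chi(\bm)\prod_p|p|^{|\nu_p(\bm)|}\,b\bigl(\nu_p(\bm);|p|^{-1}\bigr)\cdot\xx^{\deg\bm}.
\]
\end{enumerate}
The axiomatic series is $Z(\xx;q)=\sum_\lambda b(\lambda;q)\xx^\lambda$.

At most one system satisfies these conditions \cite{DV}, for the following reason. Suppose two systems differ at $\lambda$, with $|\lambda|$ minimal, and let $\sum c_\gamma[\gamma]$ be the difference. Then $|\lambda|>1$ by (A1). In the coefficient of $\xx^\lambda$ on the right of (A3), only the $q^n$ tuples $(p^{\lambda_1},\dots,p^{\lambda_5})$ with $p$ linear can contribute differently to the two systems. Hence $\sum c_\gamma\gamma^n=\sum c_\gamma(q^{|\lambda|+1}/\gamma)^n$ for all $n\ge1$. By (A2), the bases have modulus at least $q^{|\lambda|/2+1}$ on the left, and at most $q^{|\lambda|/2}$ on the right. So all $c_\gamma$ vanish.

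\section{Residues}

Fix a node $i$. Take variables $t_j$ for $j\ne i$, and set $t_i=1$. For an admissible series $Y$ (with $u\ne0$ if $u$ is a number), define
\begin{equation}\label{e:R}
R_i(Y)=\sum_{v_i(\mu)\text{ even}}u^{-v_i(\mu)/2}P_\mu(u)\,\bt^\mu=\sum_{v_i(\mu)\text{ even}}u^{v_i(\mu)/2}P_\mu(1/u)\,\bt^\mu .
\end{equation}
By the second expression, this is $(1-ux_i)Y$ at $x_i=1/u$, with the other variables rescaled. By the first, it is obtained from $(1-ux_i)Y_i^+$ by the substitution $\xx^\lambda\mapsto u^{\la\lambda,\alpha_i\ra/2}\bt^\lambda$. This substitution sends $z$ to $\bt^\delta$, which we again call $z$. In particular $R_i(G(z)Y)=G(z)R_i(Y)$.

\subsection{The residue up to a diagonal factor}

Every $R\in\Q[u^{\pm1}][[\bt]]$ with constant term $1$ has a unique expansion
\[
R=\prod_{\mu\ne0}\prod_{k\in\Z}(1-u^k\bt^\mu)^{-e(k,\mu)},\qquad e(k,\mu)\in\Q,
\]
with finitely many factors for each $\mu$. Let $R^*$ be the product obtained by replacing each $u^k$ by $u^{2-k}$. Since $\prod_p(1-\xi^{\deg p})=1-q\xi$, we have
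\begin{equation}\label{e:star}
\prod_pR\bigl(\bt^{\deg p};|p|^{-1/2}\bigr)=R^*(\bt;\sqrt q).
\end{equation}

\begin{lem}\label{L:euler} --- If $Y$ is admissible over $\Q[u]$ with $a_0=1$, then $R_i(\sZ_Y)=R_i(Y)^*|_{u=\sqrt q}$.
\end{lem}

\begin{proof}
Put $\xi=u=\sqrt q$ in \eqref{e:slice}, with $\deg N$ even. The factor $L(u)$ vanishes unless $N$ is a square, that is, unless every $v_i(\mu_p)$ is even. In that case, with $u_p=|p|^{-1/2}$, the contribution to $R_i(\sZ_Y)$ is
\[
\prod_pu_p^{v_i(\mu_p)/2}P_{\mu_p}(1/u_p;u_p)\,\bt^{\mu_p\deg p}.
\]
Summing over the $m_j$ gives the left-hand side of \eqref{e:star} for $R=R_i(Y)$.
\end{proof}

\begin{prop}\label{P:offdiag} --- We have $R_i(\ZCG)=f_i(z,u)\,\Pi_i$, where
\[
\Pi_i=\prod_{\substack{\beta\in\Phi^+\\ \la\beta,\alpha_i\ra=0}}\frac1{1-u\bt^\beta}\ \prod_{\substack{\beta\in\Phi^+\\ \la\beta,\alpha_i\ra=1}}\frac1{1-u\bt^{2\beta}},
\qquad f_i\in\Q[u][[z]],\qquad f_i(z,1)=\frac{(z;z^2)^2}{(z^2;z^2)^2}.
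\]
\end{prop}

\begin{proof}
Let $R=R_i(\ZCG)$, with exponents $e(k,\mu)$. Call $\mu$ \emph{diagonal} if $\bt^\mu$ is a power of $z$.

By Lemma \ref{L:rec}(c), the coefficient $a_\lambda-ua_{\lambda-\alpha_i}$ of $\xx^\lambda$ in $(1-ux_i)\ZCG$ has order at least $\|\lambda\|$ in $u$. By Cauchy-Schwarz, $\|\lambda\|+\la\lambda,\alpha_i\ra/2\ge0$, and equality forces $\lambda\in\Q\alpha_i+\Q\delta$. Hence $R\in\Q[u][[\bt]]$, and $R|_{u=0}$ is a series in $z$. So $e(k,\mu)=0$ for $k<0$, and $e(0,\mu)=0$ unless $\mu$ is diagonal.

By Proposition \ref{P:global} and Lemma \ref{L:rec}(b), the global series of $\ZCG$ is $\ZCG(\xx;\sqrt q)$ times a series in $z$. By Lemma \ref{L:euler}, $R^*/R$ is then a series in $z$ when $u=\sqrt q$. This holds for infinitely many $q$, hence identically in $u$. So for non-diagonal $\mu$ we have $e(k,\mu)=e(2-k,\mu)$, and only $e(1,\mu)$ can be non-zero.

These remaining exponents can be read off at $u=1$. Multiply the second formula in \eqref{e:special} by $1-x_i$ and set $x_i=1$. The roots contribute as follows.
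\begin{itemize}
\item The roots $n\delta\pm\alpha_i$ with $n\ge1$ give $(z;z)^{-2}$.
\item A root $\beta$ orthogonal to $\alpha_i$ has odd height, by \eqref{e:roots}, and gives $(1-\bt^\beta)^{-1}$.
\item The other roots form pairs $\beta,\beta-\alpha_i$ with $\la\beta,\alpha_i\ra=1$. Their heights have opposite parity, so each pair gives $(1-\bt^{2\beta})^{-1}$.
\end{itemize}
The result is even under $\varepsilon_i$, so it equals $R|_{u=1}$. The monomials in the last two items are not diagonal, and the proposition follows.
\end{proof}

\subsection{The diagonal factor}

The following is the heart of the paper.

\begin{thm}\label{T:key} --- We have $f_1(z,u)=\dfrac{(u^2z;z^2)^2}{(z^2;z^2)(u^2z^2;z^2)}$.
\end{thm}

\begin{proof}
Let $H=\sum_nh_n(u)z^n$ be the quotient of the left-hand side by the right-hand side. By Proposition \ref{P:offdiag}, each $h_n$ is a polynomial, and $H=1$ at $u=1$. So it is enough to show that each $h_n$ is bounded along a sequence $u\to\infty$. From now on $u>1$ is real, and $f^+=f_1^+$ denotes the part of $f$ that is even in $x_5$.

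\emph{Two expressions for $\ZW^+$.} By \eqref{e:roots} and Proposition \ref{P:offdiag},
\begin{align*}
\Delta&=(z^2;z^2)^4\,(zx_1^{\pm1}x_2^{\pm1}x_3^{\pm1}x_4^{\pm1};z^2)\prod_{j=1}^4(x_j^2;z^2)(z^2x_j^{-2};z^2),\\
(\ZCG)^+\big|_{x_1=u}&=\frac{f_1(z,u)}{(1-u^2)\,(uzx_2^{\pm1}x_3^{\pm1}x_4^{\pm1};z^2)\prod_{j=2}^4(ux_j;z)(uzx_j^{-1};z)}.
\end{align*}
These are power series in $x_5$ whose coefficients are rational in the other variables, with denominators dividing $\prod_j(1-ux_j)$. Multiply them, set $x_2=x_3=u$ and $x_4=y$, and use $(a;z)=(a;z^2)(az;z^2)$. We obtain
\begin{equation}\label{e:HK}
\ZW^+(u,u,u,y,x_5)=H\cdot K_y,
\end{equation}
where $z=u^3yx_5^2$ and
\[
K_y=\frac{(z^2;z^2)\,(u^{-2}z^2;z^2)^3}{(z;z^2)^2}\cdot\frac{(y^2;z^2)\,(y^{-2}z^2;z^2)}{(uy;z^2)\,(uy^{-1}z^2;z^2)}\,(u^{-1}zy^{\pm1};z^2)^2\,(u^{-3}zy^{\pm1};z^2).
\]
For $y=u$, all positive powers of $u$ cancel:
\begin{equation}\label{e:Ku}
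K_u=(u^{-2}z^2;z^2)^4\,(u^{-2}z;z^2)^3\,(u^{-4}z;z^2).
\end{equation}

For $k=3,4$, let $X_k=\{w\in W:w\alpha_1,\dots,w\alpha_k>0\}$. This is a set of representatives for $W/\la\sigma_1,\dots,\sigma_k\ra$. For $w\in X_k$, the coefficients of $1|w$ as a series in $x_5$ are polynomial in $x_1,\dots,x_k$. For $i\le4$, the operator $|\sigma_i$ preserves parity in $x_5$, and on even functions it carries the factor $u-x_i$. Therefore
\begin{equation}\label{e:coset}
\ZW^+=\sum_{w\in X_k}(1|w)^+\qquad\text{when }x_1=\dots=x_k=u.
\end{equation}

\emph{The series $H$ converges for $|z|<1$.} Take $k=3$. For $w\in X_3$, the set $\Phi(w)$ contains no root $\alpha_i+n\delta$ with $i\le3$. So at $(u,u,u,y,x_5)$, each factor of $D_{X_3}$ is either $1-z^{2n+2}$, or of the form $1-u^az^by^c$ with $c\ne0$. Given $z_0$ with $|z_0|<1$, we can thus choose $y$, outside a countable set, so that $D_{X_3}$ and $K_y$ are finite and non-zero at both $z=0$ and $z=z_0$.

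By Lemma \ref{L:conv}, \eqref{e:HK} and \eqref{e:coset}, $H$ is the Taylor series of a function meromorphic in $|z|<1$ and holomorphic at $z_0$. Since $H$ does not depend on $y$, and $z_0$ is arbitrary, this function has no poles.

\emph{The sum over $X_4$ is bounded.} Take $y=u=2^{j+1/3}$ with $j\in\N$, and $|z|=1/4$. Then
\[
|\xx^{\beta_{I,n}}|=2^{-2n-1}u^{|I|-2},\qquad|\xx^{(n+1)\delta-\alpha_i}|=4^{-n-1}u^{-1}.
\]
Fix $w\in X_4$, and let $r\in\N$ be minimal with $w\beta_{\emptyset,r}>0$. Since $w$ fixes $\delta$ and keeps $\alpha_1,\dots,\alpha_4$ positive, we have two facts.
\begin{enumerate}[label=(\roman*)]
\item The set $\Phi(w)$ contains $\beta_{\emptyset,n}$ for all $n<r$. It contains no $\alpha_i+n\delta$ with $i\le4$, and no $\beta_{I,n}$ with $n\ge r$. It contains no $(n+1)\delta-\alpha_i$ with $n\ge2r$, because this root is $2\beta_{\emptyset,r}+(n-2r)\delta$ plus three of $\alpha_1,\dots,\alpha_4$. Hence $\ell(w)\le16r+8r=24r$.
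\item If $I\cup I'=\{1,2,3,4\}$, then $\beta_{I,n}+\beta_{I',n'}=(n+n'+1)\delta+\sum_{i\in I\cap I'}\alpha_i$, so these two roots are not both in $\Phi(w)$. In view of (i), no root with $|I|=4$ occurs. Also at most one set $I$ of size $3$ occurs, so at most $r$ roots in $\Phi(w)$ have $|I|=3$.
\end{enumerate}
Let $\xi=\pm\xx^\beta$ with $\beta\in\Phi(w)$. Then $|\xi|\le u$, and our choice of $u$ gives $\bigl|\log_2|u\xi|\bigr|\ge1/3$. So $|1-u\xi|\ge c\max(1,|u\xi|)$ with $c=1-2^{-1/3}$, and
\[
|J_\pm(\xi)|\le|\xi|+c^{-1}\min(1,|u\xi|)\le(1+c^{-1})\times
\begin{cases}4^{-n}u^{-1}&\text{if }\beta=\beta_{\emptyset,n},\\ u&\text{if }\beta=\beta_{I,n}\text{ with }|I|=3,\\ 1&\text{otherwise.}\end{cases}
\]
By (i) and (ii), the product \eqref{e:terms} has $r$ factors of the first kind and at most $r$ of the second. Thus
\[
\bigl|\,1|w\,\bigr|\le(2+2c^{-1})^{24r}\,2^{-r(r-1)}.
\]
At most $5^{24r+1}$ elements $w$ have a given value of $r$. So the sum in \eqref{e:coset} for $k=4$ is bounded by an absolute constant.

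By analytic continuation, this sum equals $HK_u$ on the circle $|z|=1/4$. On that circle $|K_u|$ is bounded below independently of $u$, by \eqref{e:Ku}. So $|H|\le C$ there for an absolute constant $C$. Cauchy's inequality gives $|h_n(2^{j+1/3})|\le4^nC$ for all $j$, as required.
\end{proof}

\section{Comparison}

Put $\tZ(\xx;u)=(u^2z;z^2)^{-2}\,\ZCG(\xx;u)$. This series is admissible. Its coefficients, which we now denote by $a_\lambda(u)$, satisfy \eqref{e:coeff}.

\begin{thm}\label{T:comparison} --- We have $\sZ_{\tZ}(\xx)=\tZ(\xx;\sqrt q)=Z(q^{-1/2}\xx;q)$.
\end{thm}

\begin{proof}
By Proposition \ref{P:global} and Lemma \ref{L:rec}(b), $\sZ_{\tZ}=G(z)\tZ(\xx;\sqrt q)$ for some $G$. By Theorem \ref{T:key},
\[
R_1(\tZ)=\frac{\Pi_1}{(z^2;z^2)(u^2z^2;z^2)},
\]
and this is fixed by $*$. Lemma \ref{L:euler} now gives $G=1$, which is the first equality.

For the second, set $b(\lambda;u^2)=u^{|\lambda|}a_\lambda(u)$. By \eqref{e:coeff}, this is a polynomial in $u^2$ of degree at most $|\lambda|$. So $b(\lambda;q)$ is a rational combination of the Weil integers $q^k$, with weights $2k\le2|\lambda|$. By the uniqueness in Section \ref{s:axioms}, it suffices to check (A1), (A3) and dominance.

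Axiom (A3) is the first equality over $\F_{q^n}$, with $\xx$ replaced by $q^{n/2}\xx$. Axiom (A1) holds because $P_\mu$ is constant whenever $v_i(\mu)\le1$.

Dominance says that $u^2\mid a_\lambda$ for $|\lambda|>1$, and we prove this by induction on $|\lambda|$. If $\lambda=n\delta$, then $a_\lambda$ is even by \eqref{e:coeff} and vanishes at $u=0$ by \eqref{e:special}. Otherwise, choose $i$ as in \eqref{e:rec}, and let $\mu=\lambda-\lambda_i\alpha_i$. If $|\mu|\ge2$, each index on the right of \eqref{e:rec} has height at least $2$ or lies outside $\N^5$, so the inductive hypothesis applies. If $|\mu|\le1$, then $P_\mu$ is constant, and $a_\lambda$ is $0$ or $u^{|\lambda|}$.
\end{proof}

This proves the formula in Theorem \ref{T:main}. The continuation to $\Omega$ and the functional equations follow from Lemma \ref{L:conv} and \eqref{e:fe}, so the proof of Theorem \ref{T:main} is complete.

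\section{The polar divisor}

We now prove Theorem \ref{T:poles}. Nothing in this section is needed for Theorem \ref{T:main}.

\subsection{The residue at $x_5=q^{-1/2}$}

By Proposition \ref{P:offdiag}, $R_5(\tZ)=f\,\Pi_5$ with $f\in\Q[u][[z]]$ and $f(z,1)=(z^2;z^2)^{-2}$. The substitution $(\bt,u)\mapsto(\sqrt{-1}\,\bt,-u)$ fixes $z$ and $\Pi_5$, and it fixes $R_5(\tZ)$ by \eqref{e:coeff} and \eqref{e:R}. So $f$ is even in $u$.

By Lemma \ref{L:euler} and Theorem \ref{T:comparison}, applied for infinitely many $q$, we have $f^*=f$. Hence only $k=0$ and $k=2$ occur in the product expansion of $f$, with equal exponents. The value at $u=1$ gives $f=(z^2;z^2)^{-1}(u^2z^2;z^2)^{-1}$.

By \eqref{e:R}, the limit of $(1-ux_5)\tZ$ as $x_5\to1/u$ is $R_5(\tZ)$ at $t_j=u^{-1/2}x_j$. There, \eqref{e:roots} gives
\[
\Pi_5^{-1}=\prod_{1\le i<j\le4}(x_ix_j;z)\prod_{i=1}^4(x_i^2;z^2)\,(u^2z^2x_i^{-2};z^2),
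\]
and we obtain the residue stated in Theorem \ref{T:poles}. Note also that, being admissible, $\tZ$ has no pole along $x_5=-1/u$.

\subsection{There are no other poles}

Let $u=\sqrt q$. By Lemma \ref{L:conv}, $\tZ$ has at most simple poles along the zeros of $D_W$. We must exclude poles along the walls $\xx^{2\beta}=1$, and along the tori $\T=\{z=z_0\}$ with $qz_0^{2n-1}=1$. By \eqref{e:fe} and \eqref{e:terms}, for each $w\in W$ the function $\tZ(\xx)$ is a sum of $2^{\ell(w)}$ terms
\begin{equation}\label{e:iterate}
\pm\tZ(\varepsilon w\xx)\prod_{\gamma\in\Phi(w)}\xx^{-2\gamma}J_\pm(\pm\xx^\gamma).
\end{equation}

On $x_i^2=1$, formula \eqref{e:action} reduces to $f|\sigma_i=-f$. So $\ZW$ vanishes there, and cancels the simple zero of $\Delta$. Applying \eqref{e:iterate} with $w\beta=\alpha_i$ disposes of every wall.

Now suppose that $\tZ$ has a pole of order $k\ge1$ along $\T$. Let $V\ne0$ be the restriction of $(z-z_0)^k\tZ$ to $\T$. We show that $V$ is holomorphic, and then that it vanishes.

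The residue at $x_5=1/u$ has no pole along $z=z_0$, by its explicit formula. The same holds for the residue along any hypersurface $u\xx^\beta=\pm1$. To see this, apply \eqref{e:iterate} with $w\beta=\alpha_5$. A factor $J_\pm(\pm\xx^\gamma)$ with $\gamma\ne\beta$ can be singular along a component of the intersection with $\T$ only if $\gamma=m\delta-\beta$ with $m\ge1$. Such a root is not in $\Phi(w)$, since $m\delta-\alpha_5>0$.

So, near a generic point of any divisor of $\T$, we can subtract from $\tZ$ its polar parts along the zeros of $D_W$ without changing $V$. What remains has poles only along $\T$. Hence $V$ is holomorphic outside a set of codimension two, and therefore on all of $\T$.

The function $V$ also satisfies \eqref{e:iterate}. Given $\xx\in\T$, choose $w$ such that $w\xx$ lies in the compact set $\T\cap\{|x_1|,\dots,|x_5|\le1\}$. This is possible because the $W$-translates of the fundamental alcove cover the affine space. For $\gamma\in\Phi(w)$, we have $|\xx^\gamma|=|(w\xx)^{w\gamma}|\ge|z_0|^{-m}$, where $m$ is the depth of $-w\gamma$. Since $u>1$, we also have $\xi^{-2}J_\pm(\xi)=O(1/|\xi|)$ for $|\xi|\ge1$. Therefore
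\[
V(\xx)=O\bigl(C^{\ell}\,|z_0|^{\ell^2/48-\ell}\bigr),\qquad\ell=\ell(w),
\]
for a constant $C$. As $\xx$ leaves every compact subset of $\T$, the length $\ell$ tends to infinity, so $V(\xx)\to0$. By the maximum principle $V=0$, a contradiction. This completes the proof of Theorem \ref{T:poles}.

\begin{thebibliography}{99}

\bibitem{BD} A. Bucur and A. Diaconu, \emph{Moments of quadratic Dirichlet $L$-functions over rational function fields}, Mosc. Math. J. \textbf{10} (2010), 485--517.

\bibitem{CG} G. Chinta and P. E. Gunnells, \emph{Weyl group multiple Dirichlet series constructed from quadratic characters}, Invent. Math. \textbf{167} (2007), 327--353.

\bibitem{DIPP} A. Diaconu, B. Ion, V. Pa\c sol and A. A. Popa, \emph{Residues of quadratic Weyl group multiple Dirichlet series}, arXiv:2307.06223.

\bibitem{DV} A. Diaconu and V. Pa\c sol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, arXiv:1808.09667.

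\bibitem{DPP} A. Diaconu, V. Pa\c sol and A. A. Popa, \emph{Quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$}, Amer. J. Math.; arXiv:2111.11062.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{LZ} K.-H. Lee and Y. Zhang, \emph{Weyl group multiple Dirichlet series for symmetrizable Kac-Moody root systems}, Trans. Amer. Math. Soc. \textbf{367} (2015), 597--625.

\bibitem{Mac} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. \textbf{15} (1972), 91--143.

\bibitem{Mac2} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. \textbf{199} (1972), 161--174.

\bibitem{PW} A. A. Popa and J. Walsh, \emph{A decomposition of Weyl group multiple Dirichlet series for symmetrizable Kac-Moody root systems}, arXiv:2607.11834.

\bibitem{Ros} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

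\bibitem{Wh1} I. Whitehead, \emph{Multiple Dirichlet series for affine Weyl groups}, Ph.D. thesis, Columbia University, 2014; arXiv:1406.0573.

\bibitem{Wh2} I. Whitehead, \emph{Affine Weyl group multiple Dirichlet series: type $\widetilde A$}, arXiv:1408.0937.

\end{thebibliography}

\end{document}
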